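# Lattice saturation and chaos in strongly pumped blue-detuned cavity-BEC systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional Bose gas coupled to a lossy cavity, with both atoms and cavity blue detuned from the pump. The atoms are treated exactly, for any particle number and any repulsive contact interaction. We prove that the self-organized lattice saturates at a finite depth and that every self-consistent ground state is unstable at strong pump, with an explicit growth rate. In a bad cavity, the order parameters obey a pair of parameter-free equations, which we prove to be chaotic. The chaos carries over to the many-body dynamics: the intervals between sign flips of the cavity field can follow any binary word, up to a length that diverges with the pump. The finite cavity response time makes this chaos transient, and we determine its lifetime.

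*Introduction* – Ultracold atoms in an optical resonator move in a potential that they create themselves. This feedback underlies the superradiant self-organization of a Bose-Einstein condensate (BEC) [1,2]. Since the light is driven and lossy, the same feedback can keep the system from ever coming to rest [3].

For a blue-detuned pump, mean-field simulations found limit cycles and chaos [4,5], and experiments observed instabilities and persistent oscillations [6,7]. Lin, Molignini, Lode, and Chitra [8] included correlations and a trap in simulations of 50 atoms with up to four orbitals. They found that the lattice deforms into double wells, becomes unstable, and then turns chaotic while the gas heats. They interpreted this with a discrete map built on a Gaussian ansatz. Later work described Hopf and torus bifurcations in few-mode models [9,10] and mapped related phase diagrams numerically [11–13]. In these studies the evidence for chaos is numerical, and to our knowledge it has not been proved for this model.

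Here we establish the strong-pump part of this pathway analytically, with no truncation of the atomic state. A strong pump makes the feedback faster than the atoms can rearrange, so their response is fixed by the f-sum rule. Interactions and confinement then enter only through a few static averages. All proofs are in the Supplementary Material below.

*Model and method* – We use the model of Ref. [8], with $N$ quantum atoms and a classical cavity amplitude $\alpha$. In units $\hbar=k_c=\omega_R=1$,

$$
\begin{aligned}
i\partial_t\Psi&=\hat H(v)\Psi,\qquad \hat H(v)=\hat H_{\rm at}+\sum_i\left(v_1\cos x_i+v_2\cos^2x_i\right),\\
\partial_t a&=-(\kappa+iub)\,a-i\kappa A\theta,\qquad v_1=2p\,{\rm Re}\,a,\quad v_2=|a|^2 .
\end{aligned}\tag{1}
$$

The order parameters $\theta=\langle\cos x\rangle$ and $B=\langle\cos^2x\rangle$ are averages per particle, and $b=B-\delta$. In terms of the light shift $U_0>0$, cavity detuning $\Delta_c$, pump rate $\eta$, and loss rate $\kappa$,

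$$
a=\sqrt{U_0}\,\alpha,\quad u=NU_0,\quad \delta=\Delta_c/u,\quad A=\eta N\sqrt{U_0}/\kappa,\quad p=\kappa A/u .
$$

The potential strength used in Ref. [8] is $\mathcal A=A/\sqrt{1+u^2b^2/\kappa^2}$. The atomic Hamiltonian is

$$
\hat H_{\rm at}=\sum_i\left[-\partial_i^2+V_{\rm trap}(x_i)\right]+g\sum_{i<j}\delta(x_i-x_j),\qquad g\ge0 .
$$

The atoms sit in a harmonic trap, or on a ring commensurate with the mode. We call the geometry *symmetric* for the ring and for a trap centered on a node of $\cos x$. A *stationary state* has constant $a$ and atoms in the ground state of $\hat H(v)$.

Let $\delta_0$ be the ground-state value of $B$ when $v_2=0$ and $v_1$ is tuned to give $\theta=0$. On the ring, $\delta_0=1/2$. We consider the whole blue-detuned window $0<\delta<\delta_0$. In it, there is a unique lattice $v^\infty=(v_1^\infty,s)$ whose ground state $\Psi_\infty$ has

$$
\theta=0,\qquad B=\delta, \tag{2}
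$$

and $s>0$ (Sec. I). We also need the sum-rule matrix

$$
F=2\left\langle \sin^2x\begin{pmatrix}1&2\cos x\\ 2\cos x&4\cos^2x\end{pmatrix}\right\rangle . \tag{3}
$$

Its value in $\Psi_\infty$ is denoted $f$, and $D=\det f>0$. Throughout, $N$, $g$, $u$, $\delta$, and the confinement are fixed. The constants $C$, $c$ and those implied by $O(\cdot)$ depend on them, but not on $A$.

*Results* – Our first two results hold for every confinement.

**Theorem 1 (saturation).** *All stationary states satisfy $|v|\le C$, for all $A$ and $\kappa$. At fixed $\kappa$ and large $A$, exactly two of them are bright, with $v=v^\infty+O(1/A)$ and $\theta\simeq\pm\sqrt s/A$. Any others are dark, with $v_2\to0$.*

The photon number thus saturates at $s/U_0$. The potential is a double-well lattice when $|v_1|<2v_2$. In a symmetric geometry $v_1^\infty=0$, so the bright states are always dimerized at strong pump, and both barriers tend to the same height $s$. Reference [8] found that the instability precludes a Mott transition inside the dimers. Theorem 1 shows a further obstruction: the pump cannot raise the barrier indefinitely, even if stability is ignored.

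**Theorem 2 (instability).** *At fixed $\kappa$ and large $A$, every stationary state is linearly unstable. The bright states have modes $\propto e^{\lambda t}$ with*

$$
\lambda\simeq e^{\pm i\pi/6}\left(4sD\kappa^2A^2\right)^{1/6}, \tag{4}
$$

*and the dark states have a real growth rate proportional to $\sqrt A$.*

No value of $N$ or $g$ restores stability. Superfluid and Mott-like states differ in Eq. (4) only through $sD$.

For the nonlinear dynamics, we define

$$
\omega_*=(sDA^2)^{1/4},\qquad X=\frac{A\theta}{\sqrt s},\qquad Y=\frac{A(f_{11}b-f_{12}\theta)}{\sqrt{sD}} .
$$

Primes denote derivatives with respect to $\sigma=\omega_*t$. For a bad cavity, $\tau=\omega_*/\kappa\ll1$, we show in Sec. III that

$$
X''=2XY+\beta X^2+\gamma,\qquad Y''=1-X^2, \tag{5}
$$

with errors $O(A^{-1/2}+\tau)$. Here

$$
\beta=\frac{f_{12}}{\sqrt D},\qquad \gamma=\beta+\frac{f_{11}v_1^\infty}{s\sqrt D}.
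$$

Both coefficients vanish in symmetric geometries, where Eq. (5) has no parameters. They also tend to zero as any trap is loosened, wherever it is centered. Equation (5) conserves

$$
\mathcal H=\tfrac12X'^2-\tfrac12Y'^2+Y(1-X^2)-\tfrac13\beta X^3-\gamma X. \tag{6}
$$

The kinetic terms have opposite signs because the cavity force is nonreciprocal: $\partial v_1/\partial B=-\partial v_2/\partial\theta$ in this limit. Nonreciprocity is known to destabilize spinor gases in cavities [14].

We call a sign change of $\theta$ a *flip*. At a flip, the lattice nearly vanishes and the phase of the cavity field jumps by about $\pi$. Our main result is that the timing of the flips is chaotic.

**Theorem 3 (chaos).** *There are absolute constants $T_*,\beta_0>0$ with the following property. If $|\beta|+|\gamma|\le\beta_0$, there is $c>0$ such that for every*

$$
n\le c\,\min\left(\sqrt A,\ \kappa/\sqrt A\right) \tag{7}
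$$

*and every word $(k_1,\dots,k_n)\in\{0,1\}^n$, the many-body equations (1) have a solution with consecutive flips at $0=t_0<t_1<\dots<t_n$ satisfying*

$$
\left|\omega_*(t_j-t_{j-1})-T_*-2\pi k_j\right|<1,\qquad j=1,\dots,n. \tag{8}
$$

*Up to time $t_n$, its excitation energy per particle above $\Psi_\infty$ is $O(1/A)$. Equation (5) itself realizes every infinite word.*

The theorem covers all $N$, all $g\ge0$, and all $0<\delta<\delta_0$, on a ring, in a node-centered trap, or in any sufficiently loose trap. The $2^n$ histories start from two fixed line segments of scaled initial data. Hence some initial data only $O(2^{-n})$ apart produce different flip sequences. Information is generated at a rate of at least $\omega_*\ln2/(T_*+2\pi+1)\propto\sqrt A$.

The restriction involving $\kappa$ in Eq. (7) is physical. In a symmetric geometry, the limit $A\to\infty$ at fixed $\tau$ gives

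$$
X''=2W,\quad Y''=1-Z^2,\quad \tau Z'=X-Z,\quad \tau W'=YZ-W, \tag{9}
$$

where $Z$ and $W$ are the scaled cavity quadratures.

**Theorem 4 (transience).** *For every $\tau>0$, each forward-bounded solution of Eq. (9) converges to one of two unstable equilibria, so almost every solution is unbounded. Moreover, in a symmetric geometry with $C\sqrt A\le\kappa\le cA$, the flip sequences of Theorem 3 cannot be continued beyond $O(\kappa/\sqrt A)$ flips.*

The precise class of continuations is specified in Sec. VII. Equation (9) therefore has no limit cycles, invariant tori, or strange attractors.

*Discussion and limitations* – Reference [8] linked chaos to a repeated, transient collapse of the lattice. Theorem 3 proves such a link within the many-body equations. The mechanism differs from that of the discrete map used there, in which the atoms relax to the ground state at every step. At strong pump their response is purely inertial. The runaway of Theorem 4 is consistent with the heating reported there, although we do not follow it to thermalization. The flips and the scaling $\omega_*\propto\sqrt A$ are accessible by heterodyne detection.

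Our results are asymptotic in $A$. The constants are not computed and, for $g>0$, may depend on $N$. The chaos is of horseshoe type: it concerns selected initial states and, in Eq. (1), times up to order $1/\omega_R$. We do not locate the instability threshold, the quasiperiodic window, or the superfluid–Mott boundaries at moderate pump. Cavity noise and the two-dimensional pump lattice are not included.

## Supplementary Material

### I. Stationary states and saturation of the lattice

Write $\Theta=(\theta,B)$ and $\hat\Theta_j=N^{-1}\sum_i o_j(x_i)$, with $o_j=\cos^jx$. The ground state $\Psi_v$ of $\hat H(v)$ is positive, nondegenerate, gapped, and analytic in $v$. Let $e(v)$ be its energy per particle. Perturbation theory gives $\nabla e=\Theta$ and $\partial\Theta/\partial v=-M(0)$, where

$$
M(\lambda)=\sum_{n>0}\frac{F^{(n)}}{\lambda^2+\omega_n^2},\qquad F^{(n)}_{jk}=2N\omega_n\langle0|\hat\Theta_j|n\rangle\langle n|\hat\Theta_k|0\rangle . \tag{S1}
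$$

Here $|n\rangle$ are real many-body eigenstates with excitation energies $\omega_n$. The f-sum rule reads $\sum_nF^{(n)}=F$. No nontrivial combination of $\hat\Theta_1$ and $\hat\Theta_2$ is constant, so $M(0)$ and $F$ are positive definite. In particular, $e$ is strictly concave.

**The lattice $v^\infty$.** The function $\bar e(v_2)=\max_{v_1}e(v)$ is strictly concave. Its derivative is the value of $B$ at $\theta=0$, which equals $\delta_0$ at $v_2=0$. Trial states concentrated symmetrically around a node give $\bar e\le C_\epsilon+\epsilon v_2$ for any $\epsilon>0$ and $v_2\ge0$. The derivative therefore decreases to zero as $v_2\to\infty$. Hence Eq. (2) has a unique solution, and $s>0$.

**Proof of Theorem 1.** Setting $\partial_ta=0$ gives

$$
v_2=\mathcal A^2\theta^2,\qquad v_1=-2\mathcal A^2b\,\theta . \tag{S2}
$$

Thus $2v_2b+v_1\theta=0$. With $y=\cos x$, this is the pump-independent identity

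$$
2\delta v_2=\langle y\,(v_1+2v_2y)\rangle . \tag{S3}
$$

Suppose that $|v|\to\infty$ along a sequence of stationary states, with $v/|v|\to\hat v$ and $\hat v_2\ge0$. The polynomial $P(y)=\hat v_1y+\hat v_2y^2$ has a unique minimizer $y_*$ on $[-1,1]$.

Localized trial states give $e(v)/|v|\to P(y_*)$. Since $\hat H_{\rm at}\ge0$, the distribution of $y$ concentrates at $y_*$. Equation (S3) becomes $2\delta\hat v_2=y_*\,\partial_yP(y_*)$.

The right side is zero at an interior minimum and nonpositive at an endpoint. Hence $\hat v_2=0$. But then the right side equals $-1$, a contradiction. So $v$ is bounded.

As $A\to\infty$, Eq. (S2) now gives $\theta^2=v_2/\mathcal A^2\to0$ and $4b^2v_2=v_1^2/\mathcal A^2\to0$. Every limit point therefore has either $v=v^\infty$, or $v_2=0$ and $B=\delta_0$. Near $v^\infty$, Eq. (S2) reads

$$
\theta(v)=\pm\frac{\sqrt{v_2}}{\mathcal A},\qquad b(v)=\mp\frac{v_1}{2\mathcal A\sqrt{v_2}} .
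$$

Since $M(0)$ is invertible, the implicit function theorem at $1/A=0$ gives exactly one solution for each sign, with $v-v^\infty=O(1/A)$. ∎

**The coefficients $\beta$ and $\gamma$.** In a symmetric geometry, the reflection about a node reverses $\cos x$. Uniqueness then gives $v_1^\infty=f_{12}=0$.

For a general trap, let its frequency $\omega_x$ tend to zero. In any potential $\sum_{j\le4}v_j\cos^jx$, the ground-state energy per particle tends to the bottom of the one-particle Bloch spectrum. For the lower bound, drop the trap and the interaction. For the upper bound, put each atom in the periodic ground state times an envelope of width $\omega_x^{-1/2}$.

Convergence of differentiable concave functions implies locally uniform convergence of their gradients. Hence $\delta_0$, $v^\infty$, and $f$ tend to their values for the ideal gas on a ring, and $\beta,\gamma\to0$.

### II. Growth rates from the sum rule

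Let $\mathbf a=(a_r,a_i)$ be the real and imaginary parts of $a$, and set

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad G=\begin{pmatrix}p&0\\a_r&a_i\end{pmatrix}.
$$

A perturbation $\propto e^{\lambda t}$ with ${\rm Re}\,\lambda>0$ obeys

$$
\delta v=2G\,\delta\mathbf a,\qquad \delta\Theta=-M(\lambda)\,\delta v,\qquad (\lambda+\kappa)\,\delta\mathbf a=uJ\left(b\,\delta\mathbf a+G^T\delta\Theta\right).
$$

Since ${\rm tr}\,JS=0$ for symmetric $S$, such a mode exists at each zero of $\Phi=(\lambda+\kappa)^2+u^2\det(b-2G^TMG)$. Explicitly,

$$
\Phi=(\lambda+\kappa)^2+u^2b^2-2b\left[\kappa^2A^2M_{11}+u^2(v_1M_{12}+v_2M_{22})\right]+4\kappa^2A^2a_i^2\det M. \tag{S4}
$$

For $|\arg\lambda|\le\pi/4$, Eq. (S1) gives

$$
\|F-\lambda^2M(\lambda)\|\le\sqrt2\,{\rm tr}\left[F-|\lambda|^2M(|\lambda|)\right].
$$

The right side is continuous in $v$ and decreases to zero as $|\lambda|\to\infty$. By Dini's theorem, $\lambda^2M\to F$ uniformly for bounded $v$.

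For a bright state, $b=O(1/A)$ and $a_i^2\to s$. Put $\lambda=\ell\Lambda$ with $\ell^6=4sD\kappa^2A^2$. The term in Eq. (S4) containing the bracket is $O(A^{1/3})$, while $\ell^2\propto A^{2/3}$. Hence $\Phi/\ell^2\to\Lambda^2+\Lambda^{-4}$, locally uniformly in the sector. Hurwitz's theorem gives zeros near $\Lambda=e^{\pm i\pi/6}$, which is Eq. (4).

For a dark state, $a_i\to0$, $b\to\delta_0-\delta>0$, and $F_{11}\to2(1-\delta_0)$. Taking $\ell^4=4(\delta_0-\delta)(1-\delta_0)\kappa^2A^2$ gives $\Phi/\ell^2\to\Lambda^2-\Lambda^{-2}$. This changes sign at $\Lambda=1$, which proves Theorem 2. ∎

### III. Dynamical equations for $\theta$ and $B$ at strong pump

The virial identity for Eq. (1) is the exact relation

$$
\ddot\Theta=R-F\,(v-v^\infty), \tag{S5}
$$

where $F$ is evaluated in the current state and

$$
NR_j=\Big\langle\sum_i\left[4\hat p_i(\partial^2o_j)\hat p_i-\partial^4o_j-2(\partial o_j)(\partial V_\infty)\right]_{x_i}+2g\sum_{i<k}\partial^2o_j(x_i)\,\delta(x_i-x_k)\Big\rangle .
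$$

Here $\hat p_i$ is the momentum of atom $i$, and $V_\infty$ is the trap plus the lattice $v^\infty$. We have $R=0$ in $\Psi_\infty$, because that state is stationary under $\hat H(v^\infty)$.

Define the excitation energy $\mathcal E=\langle\hat H(v^\infty)\rangle/N-e(v^\infty)$. Because of the gap, the component of $\Psi$ orthogonal to $\Psi_\infty$ has energy norm $O(\sqrt{\mathcal E})$. Both $R$ and $F$ are bounded quadratic forms in this norm. For $\mathcal E\le1$ and bounded $v$, it follows that

$$
\ddot\Theta=-f\,(v-v^\infty)+r,\qquad |r|\le C\sqrt{\mathcal E}. \tag{S6}
$$

**Lemma 1.** *Fix a compact set $\mathcal K\subset\mathbb R^4$. Let $a(0)=\theta(0)=0$ and $\mathcal E(0)=O(1/A)$, with $A$ large and $\tau$ small. As long as $t\le1$ and $(X,X',Y,Y')\in\mathcal K$, we have $\mathcal E=O(1/A)$, and Eq. (5) holds with errors $O(A^{-1/2}+\tau)$.*

*Proof.* With $z=-a_i$ and $w=-pa_r$, the cavity equation is exactly

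$$
\tau z'+z=A\theta-\frac{Ab\,w}{p^2},\qquad \tau w'+w=Ab\,z, \tag{S7}
$$

and $v=(-2w,\ z^2+w^2/p^2)$. Note that $p^{-2}=O(\tau^2A^{-3})$. On $\mathcal K$, the quantities $A\theta$, $Ab$, and their $\sigma$-derivatives are bounded.

The lags $\Delta_z=z-A\theta$ and $\Delta_w=w-A^2b\theta$ vanish initially and obey

$$
\tau\Delta_z'+\Delta_z=-\tau A\theta'-\frac{Ab\,w}{p^2},\qquad \tau\Delta_w'+\Delta_w=Ab\,\Delta_z-\tau(A^2b\theta)' .
$$

While $|\Delta_w|\le1$, both right sides are $O(\tau)$, and so are both lags. For small $\tau$ the condition $|\Delta_w|\le1$ therefore never fails. Thus $v$ is bounded and

$$
v=(-2A^2b\theta,\ A^2\theta^2)+O(\tau). \tag{S8}
$$

Next, $\dot{\mathcal E}=-(v-v^\infty)\cdot\dot\Theta$. Combining this with Eq. (S6) gives

$$
\frac{d}{dt}\left(\mathcal E-\tfrac12\dot\Theta\cdot f^{-1}\dot\Theta\right)=-\,r\cdot f^{-1}\dot\Theta .
$$

On $\mathcal K$ we have $\dot\Theta=O(\omega_*/A)=O(A^{-1/2})$, so

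$$
\mathcal E(t)\le \frac CA+\frac{C}{\sqrt A}\int_0^t\sqrt{\mathcal E}\,dt'.
$$

Taking the supremum over times up to $t\le1$ yields $\mathcal E=O(1/A)$ and $r=O(A^{-1/2})$.

Finally, inserting Eq. (S8) into Eq. (S6) gives, up to $O(A^{-1/2}+\tau)$,

$$
\begin{aligned}
\ddot\theta&=f_{11}(2A^2b\theta+v_1^\infty)+f_{12}\,s(1-X^2),\\
f_{11}\ddot b-f_{12}\ddot\theta&=Ds\,(1-X^2).
\end{aligned}
$$

Using $f_{11}Ab=\sqrt{sD}\,Y+f_{12}\sqrt s\,X$ and $\omega_*^2=A\sqrt{sD}$, we obtain Eq. (5). ∎

### IV. The flip orbit and its transversality

In Secs. IV and V we set $\beta=\gamma=0$:

$$
X''=2XY,\qquad Y''=1-X^2. \tag{S9}
$$

The equilibria $P_\pm$, with $(X,Y)=(\pm1,0)$, have $\mathcal H=0$. Their eigenvalues solve $\Lambda^4=-4$, so they are saddle-foci with $\Lambda=\pm1\pm i$.

If $\sigma$ is read as a position, Eq. (S9) is a stationary Schrödinger–Poisson system. We exploit this using the convexity idea of Thomas–Fermi–von Weizsäcker theory [15].

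**Lemma 2.** *Equation (S9) has an orbit from $P_-$ to $P_+$ with $X$ odd, $Y$ even, $X'(0)>0$, and $X>0$ for $\sigma>0$. Every bounded solution of the linearized equations along it is a multiple of $(X',Y')$.*

*Existence.* Minimize

$$
S[X]=\int_0^\infty\left(X'^2+Q^2\right)d\sigma,\qquad Q(\sigma)=\int_0^\sigma(1-X^2),
$$

subject to $X(0)=0$. The infimum is finite: take $X=1$ beyond some $L$, with $\int_0^L(1-X^2)=0$.

Along a minimizing sequence, $X'$ is bounded in $L^2$. A subsequence of $X$ and $Q$ thus converges locally uniformly, and lower semicontinuity gives a minimizer. Replacing it by $|X|$, we may assume $X\ge0$. Also $X\not\equiv0$, since $Q\in L^2$.

Vary $X$ on $[0,L]$ at fixed $X(L)$ and fixed $\int_0^LX^2$. The Lagrange multiplier rule gives $X''=2XY$, with $Y={\rm const}+\int_0^\sigma Q$. Hence Eq. (S9) holds and $Y'(0)=0$. A nontrivial nonnegative solution of $X''=2YX$ has no double zero. Therefore $X'(0)>0$, and $X>0$ for $\sigma>0$.

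Since $X',Y'\in L^2$, the oscillations of $X$ and $Y$ on $[\sigma,\sigma+1]$ tend to zero as $\sigma\to\infty$. Let $\varphi\ge0$ be a translate of a fixed bump function supported there, with unit integral. Then

$$
\int\varphi\,(1-X^2)=-\int\varphi'Y'\to0,\qquad \int2\varphi XY=-\int\varphi'X'\to0 .
$$

It follows that $X\to1$ and $Y\to0$. By Eq. (S9), the derivatives also tend to zero. Extending $X$ as an odd and $Y$ as an even function gives the orbit.

*Nondegeneracy.* The linearized equations are

$$
\xi''=2Y\xi+2X\zeta,\qquad \zeta''=-2X\xi .
$$

Bounded solutions decay exponentially, because $P_\pm$ are hyperbolic. Suppose first that such a solution has $\xi(0)=0$ and $\zeta(0)\zeta'(0)=0$. Multiply the first equation by $\xi$ and integrate over $\sigma>0$. Using $2Y=X''/X$ and $2X\xi=-\zeta''$, we find

$$
\int_0^\infty\left[\left(\xi'-\frac{X'}{X}\xi\right)^2+\zeta'^2\right]d\sigma=0 .
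$$

The boundary terms vanish by the assumed conditions. Thus $\zeta$ is constant and $\xi\propto X$. Since both decay, both vanish.

By symmetry, any bounded solution is the sum of one with $\xi$ odd and $\zeta$ even, and one with $\xi$ even and $\zeta$ odd. The first has $\xi(0)=\zeta'(0)=0$, so it vanishes. The second has $\zeta(0)=0$, as does $(X',Y')$. Subtracting a multiple of $(X',Y')$ also makes $\xi(0)=0$, so the difference vanishes. ∎

### V. Horseshoe in the $(Y,Y')$ plane

Devaney showed that a transverse loop to a Hamiltonian saddle-focus generates horseshoes [16]. We redo his construction to keep track of the flight times.

At $X=0$ and $\mathcal H=0$, we have $X'=\pm\sqrt{Y'^2-2Y}$. By the symmetry $X\to-X$, both signs give the same flip-to-flip map of the $(Y,Y')$ plane. By Lemma 2, the stable and unstable manifolds cut this plane in two curves that cross transversally at the flip orbit. Choose local coordinates $(\mu,\nu)$ in which the stable curve is $\mu=0$ and the unstable curve is $\nu=0$. Write the map as $(\mu,\nu)\mapsto(\bar\mu,\bar\nu)$, with flight time $T$.

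**Lemma 3.** *There are constants $T_*,\varrho>0$ and rectangles $\Pi_k=\{\mu\in I_k,\ |\nu|\le\varrho\}$, $k=0,1$, such that on each $\Pi_k$:*

1. *$|\bar\nu|<\varrho/2$;*
2. *$\bar\mu$ lies strictly below $I_0\cup I_1$ when $\mu$ is one endpoint of $I_k$, and strictly above when $\mu$ is the other;*
3. *$|T-T_*-2\pi k|<1/2$, and $X$ has no zero in between.*

*Proof.* We use Belitskii's theorem [17]. A smooth flow is $C^1$-conjugate to its linearization at a hyperbolic equilibrium if ${\rm Re}\,\Lambda_i\ne{\rm Re}\,\Lambda_j+{\rm Re}\,\Lambda_k$ for all $i$ whenever ${\rm Re}\,\Lambda_j<0<{\rm Re}\,\Lambda_k$. Here the left side is $\pm1$ and the right side is $0$. Near $P_+$ we therefore have complex $C^1$ coordinates with

$$
q_s'=(-1+i)q_s,\qquad q_u'=(1+i)q_u,
$$

which after rescaling are valid for $|q_s|,|q_u|\le1$.

The flow carries a neighborhood of $(\mu,\nu)=0$ to the section $|q_s|=1$ by a $C^1$ immersion. It maps the line $\mu=0$ into the circle $q_u=0$. Hence $q_u=\mu\,h(\mu,\nu)$ on arrival, with $h$ continuous and $h(0,0)\ne0$.

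For $\mu>0$, the orbit reaches $|q_u|=1$ after a further time $-\ln|\mu h|$, with $|q_s|=|\mu h|$. Let $\psi$ be the angle of $q_u$ at this exit, measured from the exit point of the mirrored flip orbit. Then

$$
\psi=\psi_0-\ln\mu+o(1)\pmod{2\pi},
$$

where $\psi_0$ is a constant and $o(1)$ refers to $(\mu,\nu)\to0$.

For small $\psi$, the orbit follows the mirrored flip orbit to $X=0$. Points with $q_s=0$ land on the unstable curve, at $\bar\mu=m(\psi)$ with $m(0)=0$ and $dm/d\psi\ne0$. Therefore

$$
\bar\mu=m(\psi)+O(\mu),\qquad \bar\nu=O(\mu),\qquad T=T_0-\ln\mu+O(\psi)+o(1),
$$

with a constant $T_0$. Fix a small $d>0$, and then a large integer $K$. Set

$$
I_k=\{\mu>0:\ |\psi_0-\ln\mu-2\pi(K+k)|\le d\},\qquad \varrho=e^{-\pi K}.
$$

On both rectangles $\mu=O(e^{-2\pi K})$, which gives property 1. At the endpoints of $I_k$, $\bar\mu$ tends to $m(\pm d)$ as $K\to\infty$. These values are nonzero and have opposite signs, which gives property 2.

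Property 3 holds with $T_*=T_0-\psi_0+2\pi K$. There is no intermediate zero, since the orbit stays near the two half-orbits on which $X>0$, or near $P_+$. ∎

### VI. Chaos in the many-body dynamics

We prove Theorem 3 by stretching paths of initial data, as in the theory of topological horseshoes [18]. This needs only continuity, so it applies in the infinite-dimensional state space.

**Tolerance.** Let $\mathcal K$ be the closed unit neighborhood of all flights in Lemma 3 and their mirror images. The inequalities of that lemma are strict on compact sets, and the zeros of $X$ are simple. By Gronwall's inequality, there is an absolute $\varepsilon_0>0$ with the following property.

Consider a curve that starts at $X=0$ in $\Pi_k$ with $|\mathcal H|\le\varepsilon_0$. Suppose it obeys Eq. (S9) with errors at most $\varepsilon_0$ while it is in $\mathcal K$. Then it stays in $\mathcal K$ until its next zero, which is simple. Moreover, properties 1–3 hold with $\varrho/2$ and $1/2$ replaced by $\varrho$ and $1$.

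Choose $\beta_0$ so that $|\beta X^2+\gamma|\le\varepsilon_0/2$ on $\mathcal K$. At $X=0$, the value of $\mathcal H$ does not depend on $\beta$ or $\gamma$.

**Initial states.** Take a path crossing $\Pi_{k_1}$ in the $\mu$ direction, with $X=0$, $X'>0$, and $\mathcal H=0$. We may use a line segment in the $(Y,Y')$ plane: $\varrho$ is much larger than the values of $\mu$ in $I_{k_1}$, so the tangent to the unstable curve will do. Each point prescribes $\Theta-(0,\delta)=O(1/A)$ and $\dot\Theta=O(A^{-1/2})$. We realize these values by

$$
\Psi(0)=e^{-iN\phi\cdot\hat\Theta}\,\Psi_{\tilde v},\qquad a(0)=0. \tag{S10}
$$

Since $M(0)$ is invertible, a unique $\tilde v=v^\infty+O(1/A)$ near $v^\infty$ gives the prescribed $\Theta$. The phase factor leaves the density unchanged and gives $\dot\Theta=-F\phi$, which fixes $\phi=O(A^{-1/2})$. The excitation energy is $O(A^{-2})+\frac12\phi\cdot F\phi=O(1/A)$, so Lemma 1 applies.

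These states depend continuously on the point of the path. So do their time evolutions, because the cavity potential is a smooth bounded perturbation of $\hat H_{\rm at}$.

**Error budget.** Put $\varepsilon=A^{-1/2}+\tau$. Lemma 1 and Eq. (6) give $\mathcal H'=O(\varepsilon)$. Each flight lasts at most $T_*+2\pi+1$, so during $n$ flights

$$
|\mathcal H|\le Cn\varepsilon,\qquad t\le Cn/\sqrt A .
$$

For small enough $c$ in Eq. (7), these are below $\varepsilon_0$ and $1$, respectively. The errors in Lemma 1 are then also below $\varepsilon_0/2$. The tolerance statement thus applies to each flight in turn.

**Induction.** Suppose that, on a closed subinterval of the path, the flip at $t_{j-1}$ lies in $\Pi_{k_j}$ and runs from one end of $I_{k_j}$ to the other. This holds for $j=1$ by construction.

The next flip depends continuously on the initial point, and property 3 gives Eq. (8) for this $j$. By property 1, it has $|\bar\nu|<\varrho$. By property 2, $\bar\mu$ sweeps across both $I_0$ and $I_1$. We can therefore select a closed subinterval on which this flip lies in $\Pi_{k_{j+1}}$ and runs from one end of $I_{k_{j+1}}$ to the other.

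After $n$ steps, any point of the remaining interval gives the required solution. For Eq. (5) itself, $\mathcal H$ is conserved and the induction never stops. The nested intervals then have a common point, which realizes any given infinite word. ∎

### VII. Cavity delay and the lifetime of the chaos

Consider a symmetric geometry, and set $Z=z/\sqrt s$ and $W=f_{11}w/(s\sqrt D)$. The energy estimate in Lemma 1 requires only bounded scaled variables. Equations (S6) and (S7) therefore give Eq. (9), with errors $O(A^{-1/2})$ in its first two equations, $O(\tau^2A^{-3})$ in the third, and none in the fourth. Define

$$
V=\frac{X-Z}{\tau},\qquad U=X'-V,
$$

$$
\mathcal L=\tfrac12X'^2-\tfrac12Y'^2+Y(1-Z^2)+2\tau WV-U^2 .
$$

Equation (9) gives $Z'=V$, $V'=U/\tau$, and $U'=2W-U/\tau$. Differentiating,

$$
\mathcal L'=2W(X'-V-U)+\frac{2U^2}{\tau}=\frac{2U^2}{\tau}\ge0 . \tag{S11}
$$

On the limit set of a forward-bounded solution, $\mathcal L$ is constant, so $Z''=U/\tau=0$. Boundedness makes $Z$ constant. Then $X=Z$, $W=0$, and $YZ=0$. Boundedness of $Y$ forces $Z=\pm1$, and hence $Y=0$. The limit set is connected, so it is a single equilibrium.

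The eigenvalues there satisfy $\Lambda^2(1+\tau\Lambda)=\pm2i$, which has no purely imaginary solution. The unstable pair near $1\pm i$ at small $\tau$ thus remains unstable for every $\tau>0$. The stable manifolds have measure zero, which proves the first part of Theorem 4.

For the second part, consider any solution of Eq. (1) as in Lemma 1 that stays in $\mathcal K$ and whose flips all lie in $\Pi_0\cup\Pi_1$, with intervals as in Eq. (8) and $|\mathcal H|\le\varepsilon_0$. This class contains the solutions of Theorem 3. Including the error terms, for $t\le1$ we have

$$
\mathcal L'=\frac{2U^2}{\tau}+O(A^{-1/2}),\qquad V'=\frac U\tau+O(A^{-3}),\qquad U'=-\frac U\tau+O(1).
$$

The last relation gives $U=O(\tau)$ after an initial layer. Between consecutive flips, $X'$ reverses sign and its magnitude at the flips is bounded below. For small $\tau$, the variable $V=X'-U$ therefore changes by at least a constant during each flight.

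The Cauchy–Schwarz inequality then gives $\int U^2\,d\sigma/\tau\ge c\tau$ per flight. If $\kappa/A$ is small, then $\tau\gg A^{-1/2}$, and each flight raises $\mathcal L$ by at least $c\tau$. Since $\mathcal L$ is bounded, there can be at most $C/\tau=O(\kappa/\sqrt A)$ flights. These take a time $O(\kappa/A)<1$, so the estimates apply throughout. ∎
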